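\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Word length in Thompson's group $F$]{A short proof of the word length formula for consecutive generating sets of Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Horak, Stein and Taback for
word length in Thompson's group $F$ with respect to the generating
set $X_n=\{x_0,x_1,\ldots,x_n\}$. A word yields a penalty tree by a
shortest path construction, and a penalty tree yields a word by a
rearrangement of the normal form. In particular, every minimal
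penalty tree gives an explicit geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Many geometric properties of a group depend on the generating set,
and to study them one needs to know the word metric exactly. For
Thompson's group $F$ with the generators $\{x_0,x_1\}$, exact length
formulas were found by Fordham \cite{F}, Guba \cite{G}, and Belk and
Brown \cite{BB}. Horak, Stein and Taback \cite{HST} extended them to
all of the consecutive generating sets $X_n=\{x_0,x_1,\ldots,x_n\}$,
and deduced that $(F,X_n)$ is not almost convex and has deep pockets
when $n$ is large, though of depth bounded in terms of $n$. Further
applications appear in \cite{HST2}.

The purpose of this paper is to give a simpler proof of their
formula.

\medskip
{\bf Theorem \ref{thm:length}.} For all $n\geq 1$ and $g\in F$, the
word length of $g$ with respect to $X_n$ is
$l_n(g)=l_\infty(g)+2p_n(g)$.
\medskip

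Here $l_\infty(g)$ counts the carets of the reduced tree pair diagram
which are not right carets, and $p_n(g)$ is the least weight of a
\emph{penalty tree}, a certain kind of subtree in a graph attached to
the diagram.

The only earlier proof we know for $n\geq 2$ is the original one. It
shows that every generator changes $l_\infty+2p_n$ by one, and that
some generator decreases it. This takes a long analysis of cases,
since a generator may add or cancel carets, change which carets carry
a penalty, and force a penalty tree to be rebuilt. We instead keep
$g$ and its graph fixed, and pass directly from words to penalty
trees and back. In one direction, the letters of a word in excess of
$l_\infty(g)$ come in pairs, each pair pays for making one edge of
the graph free, and a tree of cheapest paths has the required weight.
In the other direction, a traversal of a penalty tree spells a word
for $g$ of length $l_\infty(g)$, and one conjugation by $x_0$ for
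each weighted vertex brings all its letters into $X_n^{\pm1}$. We
assume only the standard facts about tree pair diagrams.

The plan of the paper is as follows. Section two recalls these facts.
Section three states the formula, discusses earlier methods, and
reduces the theorem to two lemmas, one for each direction. The lemmas
are proved in sections four and five.

\section{Background on Thompson's group $F$}

Our reference for this section is \cite{CFP}, and our conventions are
those of \cite{HST}. The group $F$ has the presentation
$$\langle x_0,x_1,x_2,\ldots \mid x_jx_i=x_ix_{j+1}\text{ for }i<j\rangle .$$
The shift $\sigma(x_i)=x_{i+1}$ acts on words and defines an
endomorphism of $F$. The relations give
\begin{equation}\label{eq:shift}
\sigma^{a+1}(h)\,x_a=x_a\,\sigma^{a+2}(h)\qquad\text{for all }h\in F,\ a\geq 0.
\end{equation}

Let $T$ be a rooted binary tree with $k$ carets and with leaves
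$0,\ldots,k$. For $1\leq p\leq k$, let \emph{gap} $p$ be the space
between leaves $p-1$ and $p$. It lies directly beneath the caret with
infix number $p$, and we identify the two. The spaces to the left and
right of the whole tree are gaps $0$ and $\infty$. We label each node
of $T$ by the interval $[a,b]$, where $a$ and $b$ are the gaps on
either side of the set of leaves at or below that node. Thus caret
$p$ joins a top node $[a,b]$ to its children $[a,p]$ and $[p,b]$. It
is a \emph{right} caret if $b=\infty$, a \emph{left} caret if $a=0$,
and an \emph{interior} caret if it is neither. Any two labels are
nested or have disjoint interiors.

An \emph{arc} of $T$ is a label $[a,b]$ with $b\neq\infty$. The arcs
$[a,a+1]$, for $0\leq a<k$, label leaves and are called \emph{short}.
The others are \emph{long}, and are the top nodes of the carets which
are not right carets. If $v_1<v_2<\cdots$ are the right carets and
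$v_0=0$, then the arcs which are maximal under inclusion are
$[v_0,v_1],[v_1,v_2],\ldots$.

A pair of trees with equally many carets represents an element of
$F$. Each $g\neq1$ has a unique \emph{reduced} pair $(T_-,T_+)$, one
in which no caret $p$ has two leaves as children in both trees. Every
other pair for $g$ is obtained by attaching, for each $j$, the same
tree to leaf $j$ of $T_-$ and of $T_+$. The normal form of $g$ is
\begin{equation}\label{eq:nf}
g=x_0^{r_0}x_1^{r_1}\cdots x_{k-1}^{r_{k-1}}\,
x_{k-1}^{-s_{k-1}}\cdots x_1^{-s_1}x_0^{-s_0},
\end{equation}
where the leaf exponents $r_a$ and $s_a$ are the numbers of long arcs
starting at $a$ in $T_+$ and in $T_-$, respectively.

Right multiplication by $x_i^{-1}$ leaves the second tree of a pair
unchanged, and performs the rotation $(A,(B,C))\to((A,B),C)$ at the
node $[v_i,\infty]$ of the first. Multiplication by $x_i$ performs
the opposite rotation. Carets may first have to be added to both
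trees for the rotation to be possible. In terms of arcs, this reads
as follows.

\begin{obs}\label{obs:rotation}
The rotation for $x_i^{-1}$ creates the arc $[v_i,v_{i+2}]$, the
union of two adjacent arcs already present. The rotation for $x_i$
destroys the arc $[v_i,v_{i+1}]$. No other arc is affected. In both
cases the affected arc starts at $v_i$, and is maximal in the tree
which contains it.
\end{obs}

\section{The word length formula}

Fix $n\geq1$. Both sides of the formula are zero for the identity, so
we fix an element $g\neq1$, with reduced pair $(T_-,T_+)$ having $k$
carets in each tree. Let $l_n(g)$ be its word length with respect to
$X_n$. Let $l_\infty(g)$ be the number of long arcs of $T_-$ plus the
number of long arcs of $T_+$, that is, the total number of carets
which are not right carets.

\subsection{Penalty trees}

The two definitions below are those of \cite{HST}.

\begin{defn}
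In a single tree, caret $p$ is of \emph{type N} when caret $p+1$ is
interior and belongs to the right subtree of $p$. We call $p$ a
\emph{penalty caret} of $g$ if it is of type N in at least one of
$T_-$ and $T_+$, or if $p<k$ and it is a right caret in both.
\end{defn}

For $p<q$, the adjacency $p\prec q$ of \cite{HST} means that an edge
of $T_-$ or $T_+$ has gap $p$ on its left and gap $q$ on its right;
gap $0$ is their dummy caret. The edge above the node $[a,b]$
separates gap $a$ from gap $b$, so $p\prec q$ exactly when $[p,q]$ is
an arc of one of the two trees. Accordingly, let $\Gamma$ be the
directed graph on $\{0,1,\ldots,k\}$ with an edge from $a$ to $b$ for
each short arc $[a,b]$, each long arc $[a,b]$ of $T_+$, and each long
arc $[a,b]$ of $T_-$. A long arc common to both trees gives two
parallel edges.

All paths in $\Gamma$ are directed, and all subtrees are rooted at
$0$ and directed away from it. The \emph{depth} of a vertex in a
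subtree is its distance from $0$. Its \emph{height} is the length of
the longest path in the subtree which starts at that vertex.

\begin{defn}
A \emph{penalty tree} is a subtree $\PP$ of $\Gamma$ which contains
every penalty caret, and in which every leaf other than $0$ is a
penalty caret. A vertex of $\PP$ is \emph{weighted} if it has depth
at least $2$ and height at least $n-1$. We write $p_n(\PP)$ for the
number of weighted vertices, and $p_n(g)$ for the minimum of
$p_n(\PP)$ over all penalty trees.
\end{defn}

\begin{thm}[Horak, Stein and Taback]\label{thm:length}
For all $n\geq1$ and $g\in F$,
$$l_n(g)=l_\infty(g)+2p_n(g).$$
\end{thm}

Let $N$ be the set of gaps $a\geq1$ at which a long arc of $T_-$ or
$T_+$ starts. The next lemma lets us work with $N$ in place of the
penalty carets.

\begin{lemma}\label{lemma:N}
Every element of $N$ is a penalty caret, and a subtree of $\Gamma$
which contains $N$ contains every penalty caret.
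\end{lemma}

\begin{proof}
Caret $p$ is of type N in a tree exactly when the top node of caret
$p+1$ is $[p,b]$ with $b\neq\infty$. Such a node is a long arc
starting at $p$. Conversely, the shortest long arc starting at $p$
has left child $[p,p+1]$, and so is the top node of caret $p+1$. Thus
$N$ is the set of carets of type N in at least one tree.

Now let $p<k$ be a right caret in both trees. No arc has $p$ in its
interior, so every path from $0$ to a vertex $a\geq p$ passes through
$p$. It is therefore enough to find $a\in N$ with $a\geq p$. In each
tree, caret $k$ has children $[a,k]$ and $[k,\infty]$ for some
$a\geq p$, and $[k,\infty]$ is a leaf. As the pair is reduced,
$[a,k]$ is long in at least one tree.
\end{proof}

\begin{example}\label{ex:main}
Consider $g=x_1x_2x_5x_6x_3^{-2}x_2^{-1}$, an example from
\cite{HST}. Here $k=8$. The long arcs are $[1,4],[2,4],[5,8],[6,8]$
in $T_+$ and $[2,6],[3,5],[3,6]$ in $T_-$, so $l_\infty(g)=7$ and
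$N=\{1,2,3,5,6\}$. The edges
$$[0,1],\quad[1,2],\quad[2,3],\quad[2,6],\quad[1,4],\quad[4,5]$$
form a penalty tree $\PP$. It has no weighted vertices when $n=3$,
so $l_3(g)=7$. When $n=2$ its weighted vertices are $2$ and $4$. This
is optimal, since in any penalty tree the parents of $3$ and of $5$
are distinct and weighted. Hence $l_2(g)=11$.
\end{example}

\subsection{Comparison with earlier methods}

The proofs in \cite{F}, \cite{BB} and \cite{HST} all use Fordham's
criterion, which recognizes the length function by its behavior under
multiplication by each generator. We do not use the criterion, nor
any of the known length formulas, but several of our ingredients have
precedents.

The graph $\Gamma$ is essentially the underlying graph of the diagram
used by Guba \cite{G}, whose formula for $n=1$ is already stated in
terms of distance from the vertex $0$. Arcs are chords in the polygon
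triangulation dual to a tree, and rotations are flips of chords; see
Sleator, Tarjan and Thurston \cite{STT}. Counting the chords which
must be flipped is a standard way to bound rotation distance, and
Dehornoy \cite{D} uses fixed names for leaves, and the collapsing of
added leaves, for the same purpose. Our charge of one edge for each
extra arc is a counterpart of the step in \cite[Section 4]{HST} in
which replacing an edge of a penalty tree by two raises the weight by
at most one. The partition at the end of Section \ref{sec:lower} is
the familiar long-path decomposition of a rooted tree \cite{BF}.
Finally, Belk and Brown \cite{BB} obtain geodesics for strongly
positive elements, when $n=1$, by reordering the normal form into an
``anti-normal form.'' Section \ref{sec:upper} gives such a reordering
for every element and every spanning tree of $\Gamma$.

\subsection{Proof of Theorem \ref{thm:length}}

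We prove the following two lemmas in the next two sections.

\begin{lemma}\label{lemma:lower}
If a word of length $\ell$ in $X_n^{\pm1}$ represents $g$, then some
penalty tree $\PP$ satisfies $l_\infty(g)+2p_n(\PP)\leq\ell$.
\end{lemma}

\begin{lemma}\label{lemma:upper}
For every penalty tree $\PP$, some word of length
$l_\infty(g)+2p_n(\PP)$ in $X_n^{\pm1}$ represents $g$.
\end{lemma}

Lemma \ref{lemma:lower}, applied to a geodesic word, gives
$l_\infty(g)+2p_n(g)\leq l_n(g)$. Lemma \ref{lemma:upper}, applied to
a penalty tree of least weight, gives the reverse inequality. This
proves Theorem \ref{thm:length}.

\section{Proof of Lemma \ref{lemma:lower}}\label{sec:lower}

\begin{proof}
Start from a pair of equal trees and multiply by the letters of the
word in turn, without reducing. Whenever carets must be added, add
them to all of the trees obtained so far. This gives trees
$S_0,\ldots,S_\ell$ with equally many carets, each obtained from its
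predecessor by the rotation for the corresponding letter, such that
$(S_\ell,S_0)$ represents $g$.

The trees $S_0$ and $S_\ell$ arise from $T_+$ and $T_-$ by attaching
the same trees to their leaves. Let the original gaps keep the names
$0,\ldots,k,\infty$, and name the new gaps beneath leaf $j$, in
increasing order, by numbers in the open interval $(j,j+1)$. We use
these names in every $S_t$. Then:
\begin{itemize}
\item[$(*)$] The arcs of $S_0$ with integer endpoints are the arcs of
$T_+$, and every other arc of $S_0$ lies in an interval $[j,j+1]$
with $j$ an integer. The same holds for $S_\ell$ and $T_-$.
\end{itemize}
Call an arc \emph{extra} if it belongs to some $S_t$ but to neither
$S_0$ nor $S_\ell$, and let $m$ be the number of extra arcs. We show
that $\ell\geq l_\infty(g)+2m$, and then find a penalty tree of
weight at most $m$.

\medskip
{\bf Counting letters.} No long arc $e$ of $T_+$ or $T_-$ belongs to
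every $S_t$. If it did, then the arcs inside $e$ would never change,
because only maximal arcs are created or destroyed. By $(*)$, the
trees $T_+$ and $T_-$ would have the same subtree below $e$, and a
lowest caret of this subtree would show that the pair is not reduced.

Hence each long arc of $T_+$ is destroyed by some letter, and each
long arc of $T_-$ is created by some letter. Each extra arc is both
created and destroyed. Since a letter creates or destroys just one
arc,
\begin{equation}\label{eq:count}
\ell\geq l_\infty(g)+2m.
\end{equation}

\medskip
{\bf Freeing one edge for each extra arc.} We choose a set of at most
$m$ edges of $\Gamma$, called \emph{free}, none of which starts at
$0$, so that every arc $[a,b]$ of every $S_t$ has a \emph{route}. By
this we mean a path in $\Gamma$ from $\lfloor a\rfloor$ to
$\lfloor b\rfloor$, possibly with no edges, in which every edge after
the first is free.

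By $(*)$, each arc of $S_0$ or $S_\ell$ has a route with at most one
edge. Take the extra arcs in order of first appearance. By
Observation \ref{obs:rotation}, each is created from two arcs $[a,c]$
and $[c,b]$, which already have routes. Concatenate these routes. If
both contain an edge, declare the first edge of the second route to
be free; it is preceded by an edge, so it does not start at $0$. The
result is a route for $[a,b]$, and earlier routes remain routes.

Let the \emph{cost} of a path be the number of its edges which are
not free. A route costs at most $1$. If $a\in N$, then a long arc
starting at $a$ is created or destroyed by some letter $x_i^{\pm1}$
with $i\leq n$, so $a=v_i$ in the tree to which that letter is
applied. Joining the routes of $[v_0,v_1],\ldots,[v_{i-1},v_i]$ shows
that every $a\in N$ is reached from $0$ by a path of cost at most
$n$.

\medskip
{\bf Constructing the penalty tree.} For each vertex $b\geq1$ of
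$\Gamma$, choose the last edge of a cheapest path from $0$ to $b$.
These edges form a spanning tree, and by induction on $b$ its path
from $0$ to $b$ is a cheapest one. Let $\PP$ be the smallest subtree
of this tree containing $0$ and $N$. By Lemma \ref{lemma:N}, it is a
penalty tree. Every path in $\PP$ from $0$ to a leaf costs at most
$n$, and its first edge is not free. So every path in $\PP$ which
avoids $0$ costs at most $n-1$.

At each vertex of $\PP$ which is not a leaf, select one edge leading
to a child of greatest height. Partition the edges of $\PP$ not
starting at $0$ into paths, by following each edge with the selected
edge at its terminal vertex. Each of these paths ends at a leaf. If
it has $q$ edges, their terminal vertices have heights
$q-1,\ldots,1,0$, so $\max(0,q-n+1)$ of them are weighted. At least
this many of its edges are free, since it costs at most $n-1$. Every
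weighted vertex has depth at least $2$, and so is counted on exactly
one path. Summing over the paths gives $p_n(\PP)\leq m$, and the
lemma follows from \eqref{eq:count}.
\end{proof}

\section{Proof of Lemma \ref{lemma:upper}}\label{sec:upper}

We first attach a word in the infinite generating set to each
spanning tree $\QQ$ of $\Gamma$. Such a tree is simply a choice of
one edge entering each of the vertices $1,\ldots,k$.

Define words $w_k,w_{k-1},\ldots,w_0$ as follows. The word $w_k$ is
empty. For $a<k$, let $e_1,\ldots,e_r$ be the long arcs of $T_+$
starting at $a$, from longest to shortest, and let $f_1,\ldots,f_s$
be those of $T_-$, from shortest to longest. Set
\begin{equation}\label{eq:word}
w_a=\br{e_1}\,x_0\cdots\br{e_r}\,x_0\;\br{[a,a+1]}\;
x_0^{-1}\br{f_1}\cdots x_0^{-1}\br{f_s},
\end{equation}
where, for an edge $e$ of $\Gamma$ ending at $b$, the bracket
$\br{e}$ stands for $\sigma(w_b)$ if $e\in\QQ$, and is empty
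otherwise.

If $b$ has depth $d$ in $\QQ$, then expanding the recursion displays
$\sigma^d(w_b)$ as a subword of $w_0$. We call it the \emph{block} of
$b$. The block of a vertex contains the blocks of its descendants,
and the blocks of incomparable vertices are disjoint. Each long arc
of $T_+$ or $T_-$ contributes one letter to $w_0$, whose subscript is
the depth of the vertex at which the arc starts. In particular $w_0$
has length $l_\infty(g)$.

\begin{lemma}\label{lemma:word}
For every spanning tree $\QQ$, the word $w_0$ represents $g$.
\end{lemma}

\begin{proof}
For an arc $[a,b]$ of $T_+$, let $u_{ab}$ be the word with one letter
$x_j$ for each long arc of $T_+$ which is contained in $[a,b]$ and
starts at $j$, the subscripts being in nondecreasing order. We claim
that
\begin{equation}\label{eq:slide}
\sigma^{a+1}(h)\,u_{ab}=u_{ab}\,\sigma^{b}(h)\qquad\text{for all }h\in F.
\end{equation}
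This is trivial for a short arc. If $[a,b]$ has children $[a,c]$ and
$[c,b]$, then $u_{ab}=x_au_{ac}u_{cb}$. By \eqref{eq:shift} and
induction, moving $\sigma^{a+1}(h)$ to the right past these three
factors turns it into $\sigma^{a+2}(h)$, then $\sigma^{c+1}(h)$, and
then $\sigma^b(h)$. This proves \eqref{eq:slide}.

We now use induction on the number of long arcs in $\QQ$. If there
are none, then $w_a=x_0^{r_a}\sigma(w_{a+1})x_0^{-s_a}$ for all
$a<k$, and $w_0$ is the normal form \eqref{eq:nf}. Otherwise, take
the long arc $[a,b]$ in $\QQ$ with $b$ least. Interchanging $T_-$ and
$T_+$ inverts $g$ and every $w_j$, so we may assume that this edge
comes from $T_+$. Replace it by $[b-1,b]$ to obtain a spanning tree
$\QQ'$, with word $w_0'$.

The two trees give the same words $w_j$ for $j\geq b$, and both
contain the path $0,1,\ldots,b-1$. Expand \eqref{eq:word} along this
path. The expansions differ only at two brackets: that of $[a,b]$
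yields $\sigma^{a+1}(w_b)$ for $\QQ$ and nothing for $\QQ'$, while
that of $[b-1,b]$ yields $\sigma^b(w_b)$ for $\QQ'$ and nothing for
$\QQ$. Between them stand the letters of the long arcs of $T_+$
contained in $[a,b]$, which spell $u_{ab}$, and the brackets of those
properly contained in $[a,b]$. These brackets are empty, because $b$
is least and only one edge of $\QQ$ enters $b$. Thus there are words
$U$ and $V$ with
$$w_0=U\,\sigma^{a+1}(w_b)\,u_{ab}\,V,\qquad
w_0'=U\,u_{ab}\,\sigma^{b}(w_b)\,V.$$
By \eqref{eq:slide} these represent the same element, which is $g$ by
induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:upper}]
Extend $\PP$ to a spanning tree $\QQ$ by adding the edge $[b-1,b]$
for each vertex $b\notin\PP$, and form the word $w_0$. We modify it
once for each weighted vertex $b$ of $\PP$, in order of increasing
depth, by lowering every subscript in the block of $b$ by one and
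enclosing the block between $x_0^{-1}$ and $x_0$.

To see that this is possible and does not change the element
represented, let $b$ have depth $d\geq2$. Its $d-2$ proper ancestors
of depth at least $2$ are higher than $b$, and so are all weighted.
When the turn of $b$ comes, its block has therefore been lowered
$d-2$ times and reads $\sigma^2(w_b)$. We replace this by
$x_0^{-1}\sigma(w_b)x_0$, which is the same element by
\eqref{eq:shift}. The two new letters lie outside the blocks of all
vertices treated later. By Lemma \ref{lemma:word}, the final word
represents $g$, and its length is $l_\infty(g)+2p_n(\PP)$.

It remains to bound the subscripts. Each original letter comes from a
long arc starting at some $a\in N\cup\{0\}$, and $a\in\PP$ by Lemma
\ref{lemma:N}. Its subscript began as the depth of $a$, and was
lowered once for each weighted vertex on the path from $0$ to $a$. So
it is now the number of unweighted vertices, other than $0$, on that
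path. At most one of these has depth $1$, and the rest have distinct
heights less than $n-1$. The subscript is thus at most $1+(n-1)=n$.
\end{proof}

When $\PP$ has least weight, the word just constructed is a geodesic.

\begin{example}
For the element and penalty tree of Example \ref{ex:main}, the
recursion gives $w_6=w_5=x_0$, $w_4=x_1$, $w_3=x_0^{-2}$ and
$w_2=x_0x_1^{-2}x_0^{-1}x_1$. Hence
$$w_0=\sigma^2(w_4)\,x_1\,\sigma^2(w_2)
=(x_3)\,x_1\,(x_2x_3^{-2}x_2^{-1}x_3),$$
which is the geodesic for $X_3$ exhibited in \cite{HST}. For $X_2$ we
lower the blocks of the weighted vertices $4$ and $2$, and obtain the
geodesic
$$(x_0^{-1}x_2x_0)\,x_1\,(x_0^{-1}x_1x_2^{-2}x_1^{-1}x_2x_0)$$
of length $11$.
\end{example}

\end{document}
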